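\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\st}{{\ast}}
\renewcommand{\epsilon}{\varepsilon}

\title{Broadcasting with side information: a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several receivers listen to one broadcast. Each of them already holds some of the sender's data blocks and requests one more. Let $\beta_1$ be the number of bits needed when the blocks are single bits, let $\beta^*$ be the cost per copy of serving many independent copies of that problem together, and let $\beta$ be the cost per bit when the blocks are long. Alon, Hassidim, Lubetzky, Stav and Weinstein proved that $\beta_1$ can be arbitrarily large while $\beta\le\beta^*<3$. Their proof uses Lov\'asz's theorem on Kneser graphs, fractional colorings of graph products, and a transfer of colorings between Cayley graphs.

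We give a short proof that quotes none of these. The upper bound is one covering by random translates, and the lower bound is a parity argument that removes one codeword at a time. The proof gives explicit networks with $\beta=2$, $\beta^*\le 2+\epsilon$ and $\beta_1$ unbounded, where $\epsilon>0$ cannot be omitted. The formula for $\beta^*$ and the unbounded gap between $\beta$ and $\beta^*$, due to the same authors, follow in a few more lines.
\end{abstract}

\section{Introduction}

A sender who knows what its receivers already hold can often serve all of them with one short message. This form of source coding was introduced by Birk and Kol \cite{BK}. We work in the model of Alon, Hassidim, Lubetzky, Stav and Weinstein \cite{AHLSW}, in which several receivers may request the same data.

A \emph{broadcast network} $H$ consists of $n$ blocks and a set of receivers. Each receiver requests one block and knows a prescribed set of the other blocks. An \emph{input} is a word $x=x_1\ldots x_n$ with $x_i\in\{0,1\}^t$. Two inputs are \emph{confusable} if, for some receiver, they agree on the blocks it knows and differ on the block it requests. A \emph{code} assigns codewords to inputs so that confusable inputs get different codewords. This is exactly the condition under which every receiver can decode. We write $\beta_t(H)$ for the least length of a binary code, so that $\beta_t(H)=\lceil\log_2|\mathcal C|\rceil$ for an \emph{optimal} code $\mathcal C$, one with the fewest codewords.

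The cost can be amortized over long blocks or over independent instances. With $k\cdot H$ denoting the disjoint union of $k$ copies of $H$, the two rates are
$$\beta(H)=\lim_{t\to\infty}\frac{\beta_t(H)}{t}~,\qquad
\beta^*(H)=\lim_{k\to\infty}\frac{\beta_1(k\cdot H)}{k}~.$$
The limits exist by subadditivity, and $\beta\le\beta^*\le\beta_1$. It was shown in \cite{AHLSW} that both gaps can be arbitrarily large.

\subsection{Our Results}

We prove the three general theorems of \cite{AHLSW} from the definitions above. The first determines $\beta^*$. Call a set of inputs \emph{unconfusable} if it contains no confusable pair, and let $\gamma$ be the largest size of such a set when $t=1$.

\begin{theorem}[{\cite[Theorem 1.1]{AHLSW}}]\label{thm-formula}
For every $k\ge1$, an optimal code $\mathcal C$ for $k\cdot H$ with $t=1$ satisfies
$$\Big(\frac{2^n}{\gamma}\Big)^k\le|\mathcal C|\le
\Big\lceil\Big(\frac{2^n}{\gamma}\Big)^k kn\ln 2\Big\rceil~.$$
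Hence $\beta^*(H)=n-\log_2\gamma$.
\end{theorem}

Our main concern is the direct-sum theorem \cite[Theorem 1.3]{AHLSW}, whose original proof is the one that needs a deep tool. It provides explicit networks with $\beta^*<3$ and $\beta_1$ unbounded. We prove it in the following stronger form.

\begin{theorem}[Main theorem]\label{thm-main}
For every $0<\epsilon<1$ and every integer $q\ge1$ there is an explicit broadcast network $H$ with
$$\beta(H)=2~,\qquad \beta^*(H)\le2+\epsilon~,\qquad \beta_1(H)>\log_2q~.$$
For fixed $\epsilon$ and $q\to\infty$ these networks satisfy $\beta_1(H)=\Theta(\log\log n)$.
\end{theorem}

The bound $2+\epsilon$ is best possible, since $\beta^*\le2$ forces $\beta_1\le2$ (Remark \ref{rem-sharp}). The remaining gap is much easier, and we include it for completeness.

\begin{theorem}[{\cite[Theorem 1.4]{AHLSW}}]\label{thm-easy}
For every $n\ge2$ there is an explicit broadcast network $H$ on $n$ blocks with $\beta(H)=2$ and $\beta^*(H)\ge\log_2(n+1)$.
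\end{theorem}

\subsection{Related Work}

Bar-Yossef, Birk, Jayram and Kol \cite{BBJK} observed that codes are colorings of the graph of confusable pairs. In \cite{AHLSW}, Theorem \ref{thm-formula} is derived from the behavior of the fractional chromatic number of this graph under OR products. The direct-sum theorem then starts from a Cayley graph with large chromatic number and small fractional chromatic number, and transfers both parameters to the confusion graph at the cost of a factor $3$.

We keep several ingredients of \cite{AHLSW}: the networks in which every receiver lacks two blocks, their Reed--Solomon code, the graph of nearly antipodal points of the cube, its independent Hamming ball, and the map $x\mapsto\sum_v x_vv$. Random covering is also standard, and underlies the bounds on fractional colorings quoted there. We apply it directly to a short linear summary of the input. This makes graph products, fractional colorings and the transfer step unnecessary.

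The real difficulty is to show that the graph of nearly antipodal points needs many colors. The same fact is the core of K\v{r}\'{\i}\v{z}'s example in the theory of recurrence \cite{Kriz}; see Griesmer's exposition \cite{Griesmer}. Both there and in \cite{AHLSW} it is deduced from Lov\'asz's theorem on Kneser graphs \cite{Lovasz}. The short proofs of that theorem by B\'ar\'any \cite{Barany} and Greene \cite{Greene} rely on the Borsuk--Ulam theorem, and the combinatorial proofs of Matou\v{s}ek \cite{Matousek} and Ziegler \cite{Ziegler} pass through Tucker's lemma.

Lemma \ref{lem-cube} below replaces this whole chain of results. Its statement is known, and its mechanism is taken from the mod $2$ proofs of the Borsuk--Ulam theorem, which climb through ``hemispheres'' $C_j$ with $\partial C_j=C_{j-1}+\ov{C_{j-1}}$; see Fan \cite{Fan} and Walker \cite{Walker}. The closest versions we know are Ivanov's \cite{Ivanov}, which uses products of cubical cochains, and the chain-level lemma of Wu and Yang \cite{WY}, which uses exactness of a chain complex. The simplification here is to run the argument on the faces of the very cube being colored, and to give up a factor of $2$ that does not matter for coding. The hemispheres can then be written down explicitly, and no Kneser graph, triangulation, cochain product or homology computation is needed.

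\section{Codes for many copies of a network}\label{sec-copies}

From now on $t=1$ unless stated otherwise, and inputs are vectors in $\Z_2^n$. Whether $x$ and $y$ are confusable depends only on $x+y$. An input for $k\cdot H$ is a tuple $(x^1,\ldots,x^k)$ of inputs for $H$, and two tuples are confusable exactly when they are confusable in some coordinate.

\begin{lemma}\label{lem-cover}
Let $\sigma:\Z_2^n\to\Z_2^r$ be a map, where $r\ge1$, and let $A\subseteq\Z_2^r$ have size $\delta2^r>0$. Suppose that $\sigma(x)+\sigma(y)\notin A+A$ whenever $x$ and $y$ are confusable. Then $k\cdot H$ has a code with at most $N=\lceil\delta^{-k}kr\ln2\rceil$ codewords. In particular, $\beta^*(H)\le\log_2(1/\delta)$.
\end{lemma}

\begin{proof}
Take $N$ independent uniformly random translates of $A^k$ in $(\Z_2^r)^k$. They all miss a given point with probability $(1-\delta^k)^N<e^{-\delta^kN}\le2^{-kr}$, so some choice of translates covers all $2^{kr}$ points. Fix such a choice, and encode $(x^1,\ldots,x^k)$ by the index of the first translate containing $(\sigma(x^1),\ldots,\sigma(x^k))$. If $(y^1,\ldots,y^k)$ gets the same codeword, then $\sigma(x^i)+\sigma(y^i)\in A+A$ for every $i$, so the two tuples are not confusable.
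\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-formula}}]
For the upper bound, apply Lemma \ref{lem-cover} with $\sigma$ the identity and $A$ an unconfusable set of size $\gamma$. For the lower bound, the tuples sharing a codeword project onto an unconfusable set in each coordinate. Thus one codeword serves at most $\gamma^k$ of the $2^{nk}$ tuples. Taking logarithms, dividing by $k$ and letting $k\to\infty$ gives the value of $\beta^*$.
\end{proof}

\section{The gaps between $\beta$, $\beta^*$ and $\beta_1$}\label{sec-gaps}

We write $|w|$ for the Hamming weight of $w$, and all distances are Hamming distances.

Let $G$ be a graph on $n$ vertices with at least one edge. The network $H_G$ has a block $x_v$ for every vertex $v$. For every ordered pair $(u,v)$ of adjacent vertices it has a receiver who requests $x_u$ and knows all blocks other than $x_u$ and $x_v$. Let $e_v\in\Z_2^n$ be the unit vector of $v$. By definition,
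\begin{equation}\label{eq-conf}
x,y\text{ are confusable}\quad\Longleftrightarrow\quad
x+y\in\{e_u,\;e_u+e_v\}\text{ for some adjacent }u,v~.
\end{equation}

\begin{claim}\label{clm-beta}
Every such network has $\beta(H_G)=2$.
\end{claim}

\begin{proof}
We repeat the argument of \cite{AHLSW}. If $uv$ is an edge, the $2^{2t}$ inputs that vanish outside the blocks $u,v$ are pairwise confusable, so $\beta_t\ge2t$. Conversely, let $2^t\ge n$, regard the blocks as elements of the field of order $2^t$, and fix distinct field elements $a_w$, one for each vertex. Broadcast $\sum_wx_w$ and $\sum_wa_wx_w$. The receiver $(u,v)$ learns $x_u+x_v$ and $a_ux_u+a_vx_v$, and these determine $x_u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-easy}}

Take $G=K_n$. By \eqref{eq-conf}, distinct members of an unconfusable set are at distance at least $3$, so the balls of radius $1$ around them are disjoint. Hence $\gamma\le2^n/(n+1)$, and the result follows from Theorem \ref{thm-formula} and Claim \ref{clm-beta}. \qed

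\subsection{Proof of Theorem \ref{thm-main}}

The lower bound on $\beta_1$ will come from the following lemma.

\begin{lemma}\label{lem-cube}
Let $q\ge1$ and $d>2q$. In every coloring of $\Z_2^d$ with the colors $1,\ldots,q$, some two points of the same color are at distance at least $d-2q$.
\end{lemma}

A \emph{$j$-face} is a word $F\in\{\zero,\one,\st\}^d$ with exactly $j$ stars. Its \emph{corners} are the points obtained by replacing all stars by bits. Its \emph{opposite} $\ov F$ is obtained by interchanging $\zero$ and $\one$. We consider formal sums of faces modulo $2$, and let $\partial F$ be the sum of the $2j$ faces obtained from $F$ by replacing one star by a bit. These two operations, and all $\Z_2$-valued functions of faces, are extended linearly to sums. Clearly $\partial\ov F=\ov{\partial F}$. Also $\partial\partial F=0$, because two stars can be replaced in two orders.

Let $C_j$ be the sum of all $j$-faces in which every bit equals the parity of the number of stars to its left. In particular, $C_0$ is a single point, and $C_j=0$ for $j<0$ and for $j>d$. For example, when $d=3$,
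$$C_0=\zero\zero\zero~,\qquad
C_1=\st\one\one+\zero\st\one+\zero\zero\st~,\qquad
C_2=\st\st\zero+\st\one\st+\zero\st\st~.$$

\begin{claim}\label{clm-hemi}
For every integer $j$ we have $\partial C_j=C_{j-1}+\ov{C_{j-1}}$.
\end{claim}

\begin{proof}
Use induction on $d$. For $d=0$ both sides vanish, as the empty word is its own opposite. Let $C'_j$ denote the sums for words of length $d+1$. Splitting by the first letter gives $C'_j=\zero\,C_j+\st\,\ov{C_{j-1}}$, where a letter written before a sum is prefixed to each of its words. Therefore
\begin{align*}
\partial C'_j
&=\zero\,(C_{j-1}+\ov{C_{j-1}})+\zero\,\ov{C_{j-1}}+\one\,\ov{C_{j-1}}
  +\st\,(\ov{C_{j-2}}+C_{j-2})\\
&=(\zero\,C_{j-1}+\st\,\ov{C_{j-2}})+(\one\,\ov{C_{j-1}}+\st\,C_{j-2})
 =C'_{j-1}+\ov{C'_{j-1}}~.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-cube}}]
Suppose that some coloring has no such pair. Call a face \emph{close to color $i$} if some point of color $i$ is within distance $q$ of all its corners. Note three facts.
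\begin{enumerate}[(a)]
\item Every $q$-face is close to some color, namely the color of any of its corners.
\item If $F$ is close to color $i$, then so is every face in $\partial F$.
\item $F$ and $\ov F$ are never close to the same color. Indeed, they have corners at distance $d$, so the two points of that color would be at distance at least $d-2q$.
\end{enumerate}
We now remove the colors one at a time. For $j=0,\ldots,q$ we construct a function $f_j$ from the $j$-faces to $\Z_2$ such that
\begin{enumerate}[(i)]
\item $f_j(F)=0$ whenever $F$ is close to one of the colors $1,\ldots,j$;
\item $f_j(\partial F)=0$ for every $(j+1)$-face $F$;
\item $f_j(F)=f_j(\ov F)$ for every $j$-face $F$;
\item $f_j(C_j)=1$.
\end{enumerate}
This will be a contradiction, since $f_q$ is identically zero by (a) and (i), whereas $f_q(C_q)=1$.

Let $f_0$ equal $1$ on every point. Property (ii) holds because a $1$-face has two corners, and the other three are clear.

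Let $1\le j\le q$ and suppose that $f_{j-1}$ has been constructed. Since $j-1<d$, the $(j-1)$-faces split into pairs of distinct opposite faces. By (c) we may select from each pair one face that is not close to color $j$. Let $g$ equal $f_{j-1}$ on the selected faces and $0$ on the others. Then $g$ vanishes on all faces close to one of the colors $1,\ldots,j$, and by (iii),
$$g(X+\ov X)=f_{j-1}(X)\qquad\text{for every sum $X$ of $(j-1)$-faces.}$$
Define $f_j(F)=g(\partial F)$. Property (i) follows from (b), and (ii) from $\partial\partial=0$. Properties (iii) and (iv) hold because
\begin{align*}
f_j(F)+f_j(\ov F)&=g(\partial F+\ov{\partial F})=f_{j-1}(\partial F)=0~,\\
f_j(C_j)&=g(C_{j-1}+\ov{C_{j-1}})=f_{j-1}(C_{j-1})=1~,
\end{align*}
where the second line uses Claim \ref{clm-hemi}.
\end{proof}

We can now define the network. Put $d=\lceil(6q/\epsilon)^2\rceil$, so that $d>2q$. Let $G$ be the graph on $\Z_2^d$ in which $u$ and $v$ are adjacent when $|u+v|\ge d-2q$, and let $H=H_G$. This network has $n=2^d$ blocks, and $\beta(H)=2$ by Claim \ref{clm-beta}.

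\begin{claim}\label{clm-lower}
Every code for $H$ has more than $q$ codewords. Hence $\beta_1(H)>\log_2q$.
\end{claim}

\begin{proof}
Color each $v\in\Z_2^d$ by the codeword of $e_v$. If at most $q$ colors are used, Lemma \ref{lem-cube} gives adjacent $u,v$ of the same color. But $e_u$ and $e_v$ are confusable by \eqref{eq-conf}.
\end{proof}

\begin{claim}\label{clm-upper}
We have $\beta^*(H)\le2+\epsilon$ and $\beta_1(H)\le\log_2d+O(1)$.
\end{claim}

\begin{proof}
We apply Lemma \ref{lem-cover} in $\Z_2\times\Z_2^d$, with
$$\sigma(x)=\sum_v x_v\cdot(1,v)~,\qquad A=\{(0,w):|w|<d/2-q\}~.$$
Every element of $A+A$ has the form $(0,w)$ with $|w|<d-2q$. If $x$ and $y$ are confusable, then by \eqref{eq-conf} the vector $\sigma(x)+\sigma(y)=\sigma(x+y)$ is either $(1,u)$, or $(0,u+v)$ with $|u+v|\ge d-2q$. So it lies outside $A+A$, as required.

At most $2q+1$ integers $i$ satisfy $|i-d/2|\le q$, and $\binom di\le2^d/\sqrt d$ for each of them. By symmetry, half of the vectors of the remaining weights have weight below $d/2-q$. The density of $A$ in $\Z_2\times\Z_2^d$ is therefore
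$$\delta\ge\frac14\Big(1-\frac{2q+1}{\sqrt d}\Big)\ge\frac14\Big(1-\frac\epsilon2\Big)\ge2^{-2-\epsilon}~,$$
where the last step uses the convexity of $2^{-\epsilon}$ on $[0,1]$. Lemma \ref{lem-cover} now gives the bound on $\beta^*$. Its case $k=1$ gives a code for $H$ with $O(d)$ codewords.
\end{proof}

For fixed $\epsilon$ we have $q=\Theta(\sqrt d)$ and $d=\log_2n$, so the last two claims give $\beta_1(H)=\Theta(\log\log n)$. Theorem \ref{thm-main} is proved. \qed

\begin{remark}\label{rem-small}
Far fewer blocks suffice. The proof of Lemma \ref{lem-cube} needs (a) only for the $\binom dq$ faces of $C_q$. It therefore applies to colorings of the set $U$ of points obtained from these faces by replacing every star by $\zero$. In particular, the induced subgraph $G[U]$ has an edge, and Claims \ref{clm-beta}, \ref{clm-lower} and \ref{clm-upper} hold for its network with the same proofs. Now $n=|U|\le d^q$, so for fixed $\epsilon$ every code has $\Omega(\log n/\log\log n)$ codewords. The corresponding bound in \cite{AHLSW} is $\Omega(\sqrt{\log n})$. This saving is analogous to Schrijver's passage to a small subgraph of the Kneser graph \cite{Schrijver}.
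\end{remark}

\begin{remark}\label{rem-sharp}
Every network with $\beta^*\le2$ has $\beta_1\le2$. Indeed, if each receiver knows all the requested blocks except its own, then the sum of the requested blocks is a one-bit code. Otherwise some receiver requests $x_u$ and lacks another requested block $x_v$. Then each of $e_u$, $e_v$ and $e_u+e_v$ is confusable with $0$. Hence the translates of a largest unconfusable set by $0,e_u,e_v,e_u+e_v$ are pairwise disjoint. Theorem \ref{thm-formula} gives $\gamma\ge2^n/4$, so these four unconfusable sets partition $\Z_2^n$ and define a two-bit code.
\end{remark}

\section{Conclusions and open problems}

\begin{itemize}
\item The formula for $\beta^*$ and both unbounded gaps follow from two elementary statements, Lemma \ref{lem-cover} and Lemma \ref{lem-cube}. We have not revisited the partly computer-assisted results of \cite{AHLSW} on $C_5$ and on complements of odd cycles, or their application to network coding.

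\item Lemma \ref{lem-cube} quotes no topological theorem, but it is still a parity argument of Borsuk--Ulam type. We do not know a proof of Theorem \ref{thm-main} by counting or Ramsey theory alone. Griesmer \cite{Griesmer} raises the related problem of finding a fundamentally different approach to K\v{r}\'{\i}\v{z}'s example.

\item By Theorem \ref{thm-formula} with $k=1$, a network with bounded $\beta^*$ has a code with $O(n)$ codewords. The networks of Remark \ref{rem-small} need $\Omega(\log n/\log\log n)$. The problem of closing this exponential gap, pointed out in \cite{AHLSW}, is not settled here.
\end{itemize}

\end{document}
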